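\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{alg}{Algorithm}
\newtheorem*{problem}{Robust Multivariate Polynomial Regression Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\cube}{\mathcal{C}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|_\infty}
\DeclareMathOperator{\poly}{poly}

\title{Robust Multivariate Polynomial Regression\\ by Fitting Median Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=0.5ex
\maketitle

\begin{abstract}
In \emph{robust multivariate polynomial regression}, an unknown polynomial $p$, of degree at most $d$ in each of $n$ variables, is observed at random points of $[-1,1]^n$. Each observation is arbitrary with probability at most $\rho<1/2$, and is otherwise accurate to within $\sigma$. Arora, Bhattacharyya, Boban, Guruswami, and Kelman [ESA'24] recover $p$ to uniform error $(2+\eps)\sigma+\eta$. For fixed $\eps$ and $\rho$ they use $O_n(d^n\log d)$ Chebyshev samples or $O_n(d^{2n}\log d)$ uniform samples, and their run-time grows with $\log(\norm{p}/\eta)$.

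We give a short, self-contained proof of their theorem. Our algorithm repeatedly selects the sample of median residual in each cell of a grid, and fits a polynomial to the selected samples. The largest noise among these samples decreases strictly until it is nearly $\sigma$, so the pigeonhole principle bounds the number of rounds. The same proof therefore allows $\eta=0$, with a number of rounds independent of $\norm{p}$ and $\sigma$, and with no extra samples. This answers a question of Arora et al.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fitting a polynomial to noisy measurements is a basic task in data analysis, and one wrong measurement is enough to ruin a least-squares fit. We consider the model of \cite{AK,GZ,KKP,ABBGK}, in which almost half of the measurements may be wrong and the fit must be accurate at every point of the domain. Write $\Pd$ for the space of real $n$-variate polynomials of degree at most $d$ in each variable, and $\norm{f}$ for the maximum of $|f|$ on $\cube=[-1,1]^n$.

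\begin{problem}
A polynomial $p\in\Pd$ is hidden. Points $\bfx_1,\dots,\bfx_M$ are drawn independently from a distribution $\chi$ on $\cube$. Independently of the points and of one another, the indices are marked as \emph{outliers}, each with probability at most $\rho$. The others are \emph{inliers}. An adversary sees all of this and chooses labels $y_i\in\R$, subject only to $|y_i-p(\bfx_i)|\le\sigma$ for every inlier $i$. From the pairs $(\bfx_i,y_i)$, find $\hat p\in\Pd$ such that $\norm{p-\hat p}$ is small.
\end{problem}

We take $\chi$ to be either the uniform distribution or the \emph{Chebyshev distribution}, which is the law of $(\cos\theta_1,\dots,\cos\theta_n)$ for $\theta$ uniform in $[0,\pi]^n$. Kane, Karmalkar, and Price \cite{KKP} solved the problem for $n=1$ and every $\rho<1/2$. Arora, Bhattacharyya, Boban, Guruswami, and Kelman \cite{ABBGK} treated general $n$.

\subsection{Main results}

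The main theorem of \cite{ABBGK} gives error $O(\sigma)+\eta$ in time $\poly(\log\norm{p},M,\log(1/\eta))$, for any $\eta>0$. We prove the following stronger statement, with the same number of samples.

\begin{thm}\label{thm:intro}
Fix $\rho<1/2$, and let $d\ge2$ and $\sigma\ge0$. There is an algorithm which, without being told $\sigma$, outputs $\hat p\in\Pd$ such that
\[
\norm{p-\hat p}\le \tfrac52\,\sigma
\]
with probability at least $2/3$. It needs $M=O_n(d^n\log d)$ Chebyshev samples, or $M=O_n(d^{2n}\log d)$ uniform samples, and runs in time $\poly(M)$.
\end{thm}

As in \cite{KKP,ABBGK}, a linear program is charged time polynomial in its dimensions; Section~\ref{sec:precision} counts bit operations. Theorem~\ref{thm:general} gives the general form, with factor $2+\eps$ and failure probability $\delta$. It also recovers the logarithmic number of linear programs that \cite{ABBGK} obtain when $\eta>0$.

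\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Error & Chebyshev samples & Linear programs\\
\hline
\cite{KKP}, $n=1$ & $(2+\eps)\sigma$ & $O(d\log d)$ & $O(\log d)$\\
\cite[\S3]{ABBGK} & $(2+\eps)\sigma+\eta$ & $O(d^n\log d)$ & $O(\log(\norm{p}/\eta))$\\
\cite[\S6]{ABBGK} & $(2+\eps)\sigma$ & $O(d^{2n^2+n}\log d)$ & $O(\log d)$\\
\hline
Here, $\eta>0$ & $(2+\eps)\sigma+\eta$ & $O(d^n\log d)$ & $O(\log(\norm{p}/\eta))$\\
Here, $\eta=0$ & $(2+\eps)\sigma$ & $O(d^n\log d)$ & at most $M$\\
\hline
\end{tabular}
\caption{Guarantees for fixed $n$, $\eps$ and $\rho$.}
\end{table}

\begin{remark}
Arora et al.\ ask in \cite[\S1.1]{ABBGK} whether error $(2+\eps)\sigma$, in time independent of $\norm{p}/\sigma$, is possible with the optimal number of samples. The last row of the table answers this. By their lower bounds, for fixed $n$, $\eps$ and $\rho>0$, our sample size is optimal for the Chebyshev distribution and within a factor $O(\log d)$ of optimal for the uniform one.
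\end{remark}

\subsection{Main technical contribution}

We fit the \emph{sample that attains} each median, at its own location and with its original label. This lets us measure progress by $W$, the largest noise $|y_i-p(\bfx_i)|$ among the samples being fitted. One round replaces $W$ by at most $\sigma+\kappa W$, where $\kappa$ is small. Such a recurrence would ordinarily reach the level $\sigma/(1-\kappa)$ only in the limit. But $W$ has at most $M$ possible values, so it gets there within $M$ rounds, however large it is at the start.

\subsection{Related Work}

Arora and Khot \cite{AK} introduced the model and showed that $\rho<1/2$ is necessary. Guruswami and Zuckerman \cite{GZ} gave an efficient univariate algorithm for $\rho<1/\log d$. The works closest to ours are \cite{KKP} and \cite{ABBGK}. The Chebyshev partition, and the alternation of cell-wise medians of residuals with $\ell_\infty$ fits, are due to \cite{KKP}. The product partition is from \cite{ABBGK}, as is the statement of Lemma~\ref{lem:cell} up to a constant. We use these ideas, but assume no result of either paper.

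Deriving estimates like Lemma~\ref{lem:cell} in the angle variables is standard in the theory of polynomial meshes; see \cite{EZ,BKSV}. Alternating between selecting samples and refitting is also familiar from the concentration steps of Rousseeuw and Van Driessen \cite{RV} for least trimmed squares. Their iteration stops by a finiteness argument too, though possibly at a poor local optimum.

\subsection{Technical Overview}

\paragraph{The earlier analysis.}
In \cite{KKP,ABBGK}, the median residual of each cell is attached to an arbitrary point of that cell. A correction is fitted to these artificial data and added to the estimate. The analysis compares three piece-wise constant functions, using an approximation lemma that rests on inequalities of Nevai and Markov. After $t$ rounds, a term $\eps^t\norm{p}$ remains in the error bound.

To decide when to stop, one must then control $\norm{p}$. For their main theorem, Arora et al.\ estimate it from the coefficients of the first fit and accept an additive error $\eta$. To avoid that error, both papers begin with a second algorithm, weighted $\ell_1$ regression. Its analysis needs a discretization of the $\ell_1$ norm and a comparison between the $\ell_1$ and $\ell_\infty$ norms. This is where the exponent of order $n^2$ arises.

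\paragraph{Our analysis.}
We use two inequalities: a good estimate selects samples of small noise, and samples of small noise give a good estimate. The pigeonhole principle then finishes the proof. Theorem~\ref{thm:intro} needs no estimate of $\norm{p}$ and no $\ell_1$ argument, so the proof is shorter even for $n=1$. The only fact used from approximation theory is Bernstein's classical inequality, whose one-paragraph proof we include.

\paragraph{Organization.}
Section~\ref{sec:prelims} sets up the partition, Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:precision} treats rounded inputs.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
We write $[m]=\{1,\dots,m\}$ and $a_+=\max\{a,0\}$. The \emph{noise} of sample $i$ is $w_i=y_i-p(\bfx_i)$. Throughout, $n,d\ge1$, $\eps\in(0,1/2]$, and
\[
\gamma=\eps/8,\qquad m=\lceil \pi nd/\gamma\rceil .
\]

\begin{lem}[Bernstein's inequality]\label{lem:bernstein}
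Every real trigonometric polynomial $F$ of degree at most $d$ satisfies $\max|F'|\le d\max|F|$.
\end{lem}

\begin{proof}
We recall the classical zero-counting argument. Suppose that $\max|F'|=dL$ with $L>\max|F|$. After a translation and a change of sign, $F'(0)=dL$, and hence $F''(0)=0$. The function $G(\theta)=L\sin d\theta-F(\theta)$ alternates in sign at the $2d$ extrema of $\sin d\theta$ on the circle. So it has at least $2d$ distinct zeros, and by Rolle's theorem so does $G'$. A nonzero trigonometric polynomial of degree at most $d$ has at most $2d$ zeros counted with multiplicity, so all zeros of $G'$ are simple. This contradicts $G'(0)=G''(0)=0$.
\end{proof}

\begin{defn}[Chebyshev partition; good samples]
Cut $[0,\pi]^n$ into $m^n$ boxes of side $\pi/m$. Their images under $\theta\mapsto(\cos\theta_1,\dots,\cos\theta_n)$ are the \emph{cells}. A point on a common boundary is assigned to one of its cells by any fixed rule. The sample set is \emph{good} if every cell contains strictly more inliers than outliers. In particular, a good sample set meets every cell.
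\end{defn}

\begin{lem}[Variation on a cell]\label{lem:cell}
Let $f\in\Pd$. If $\bfx$ and $\bfx'$ lie in the same cell, then
\begin{equation}\label{eq:osc}
|f(\bfx)-f(\bfx')|\le\gamma\norm{f}.
\end{equation}
Consequently, if the points $(\bfx_i)_{i\in I}$ meet every cell, then
\begin{equation}\label{eq:norming}
(1-\gamma)\norm{f}\le\max_{i\in I}|f(\bfx_i)|.
\end{equation}
\end{lem}

\begin{proof}
In each variable, $f(\cos\theta_1,\dots,\cos\theta_n)$ is a trigonometric polynomial of degree at most $d$. By Lemma~\ref{lem:bernstein}, its $n$ partial derivatives are bounded by $d\norm{f}$. It therefore varies by at most $(\pi nd/m)\norm{f}\le\gamma\norm{f}$ on a box of side $\pi/m$. For \eqref{eq:norming}, apply \eqref{eq:osc} to a maximizer of $|f|$ and a point $\bfx_i$ in the same cell.
\end{proof}

\section{Main algorithmic result}\label{sec:main}

Theorem~\ref{thm:intro} is the case $\eps=1/2$, $\delta=1/3$, $\eta=0$ of the following statement.

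\begin{thm}[General form of Theorem~\ref{thm:intro}]\label{thm:general}
Let $\eps\in(0,1/2]$, $\delta\in(0,\eps]$, $\rho<1/2$ and $\sigma,\eta\ge0$. There is an algorithm that, with probability at least $1-\delta$, outputs $\hat p\in\Pd$ with
\[
\norm{p-\hat p}\le(2+\eps)\sigma+\eta .
\]
For the Chebyshev and the uniform distribution respectively, it takes
\[
M=O_n\!\left(\frac{(d/\eps)^{n}\log(d/\delta)}{(1-2\rho)^2}\right)
\qquad\text{and}\qquad
M=O_n\!\left(\frac{(d/\eps)^{2n}\log(d/\delta)}{(1-2\rho)^2}\right)
\]
samples. It solves $T\le M$ linear programs, each with $(d+1)^n+1$ variables and at most $M$ constraints. If $\eta>0$, then also $T\le\max\{1,\lceil\log_{1/\eps}(\norm{p}/\eta)\rceil\}$.
\end{thm}

Only the last bound on $T$ requires the algorithm to know $\sigma$. If $\sigma$ is unknown, that bound holds with $\norm{p}+\sigma$ in place of $\norm{p}$.\footnote{The stopping rule of \cite{ABBGK} depends on $\sigma$ in this way too, since it is computed from a fit to the noisy labels.}

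\begin{alg}[Fitting median samples]\label{alg:main}
Set $q_0=0$. For $t=1,\dots,T$, do the following.
\begin{enumerate}
\item \emph{Select.} In each cell, sort the samples by their residuals $y_i-q_{t-1}(\bfx_i)$, breaking ties arbitrarily. If the cell has $s$ samples, select the one in position $\lceil s/2\rceil$. Let $I_t$ be the set of the $m^n$ selected indices.
\item \emph{Fit.} Let $q_t$ minimize $\max_{i\in I_t}|y_i-q(\bfx_i)|$ over $q\in\Pd$.
\end{enumerate}
Return $\hat p=q_T$. (If some cell has no sample, return $0$.)
\end{alg}

On a good sample set the analysis is deterministic. Part (a) below is all that Theorem~\ref{thm:intro} needs; part (b) only serves to stop early.

\begin{thm}[Error on a good sample set]\label{thm:good}
Suppose that the sample set is good. Then:
\begin{enumerate}
\item[(a)] $\norm{p-q_M}\le(2+\eps)\sigma$.
\item[(b)] With $Y=\max_{i\in I_1}|y_i|$, we have $\norm{p-q_t}\le(2+\eps)\sigma+\eps^t(Y-\sigma)_+$ for all $t\ge1$. Moreover, $Y\le\norm{p}+\sigma$.
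\end{enumerate}
\end{thm}

The proof follows the quantity $W_t=\max_{i\in I_t}|w_i|$.

\begin{lem}[One round]\label{lem:round}
If the sample set is good, then for every $t\ge1$,
\[
W_t\le\sigma+\gamma\norm{p-q_{t-1}}
\qquad\text{and}\qquad
\norm{p-q_t}\le\frac{2W_t}{1-\gamma}.
\]
\end{lem}

\begin{proof}
Put $e=p-q_{t-1}$, so that sample $k$ has residual $w_k+e(\bfx_k)$. Let $i\in I_t$. At least half of the samples in its cell have residual at least that of $i$, so one of them, say $k$, is an inlier. By \eqref{eq:osc},
\[
w_i\le w_k+e(\bfx_k)-e(\bfx_i)\le\sigma+\gamma\norm{e}.
\]
Likewise, some inlier in the cell has residual at most that of $i$, which gives $w_i\ge-\sigma-\gamma\norm{e}$. This proves the first inequality.

The polynomial $p$ fits the selected samples to within $W_t$, so the minimizer $q_t$ does too. Hence $|p(\bfx_i)-q_t(\bfx_i)|\le2W_t$ for all $i\in I_t$, and \eqref{eq:norming} gives the second inequality.
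\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Let $\kappa=2\gamma/(1-\gamma)\le\eps/3$. Lemma~\ref{lem:round} gives $W_{t+1}\le\sigma+\kappa W_t$. Let $\tau=\sigma/(1-\kappa)$ be the fixed point of this recurrence, and put $u_t=(W_t-\tau)_+$. Then
\begin{equation}\label{eq:excess}
u_{t+1}\le\kappa u_t
\qquad\text{and}\qquad
\norm{p-q_t}\le\frac{2(\tau+u_t)}{1-\gamma}\le(2+\eps)\sigma+3u_t,
\end{equation}
where we used $2\tau/(1-\gamma)=2\sigma/(1-3\eps/8)\le(2+\eps)\sigma$.

(a) If $u_M>0$, then $u_1>u_2>\dots>u_M>0$, and so $W_1>W_2>\dots>W_M>\sigma$. Each $W_t$ is one of the numbers $|w_1|,\dots,|w_M|$, so all $M$ samples would be outliers. This is impossible for a good sample set. Hence $u_M=0$, and \eqref{eq:excess} gives the claim.

(b) By \eqref{eq:norming}, $(1-\gamma)\norm{p}\le Y+W_1$. Since $q_0=0$, Lemma~\ref{lem:round} gives $W_1\le\sigma+\kappa\max\{Y,W_1\}$. Subtracting $\tau=\sigma+\kappa\tau$, we get $u_1\le\kappa\max\{(Y-\tau)_+,u_1\}$. As $\kappa<1$ and $\tau\ge\sigma$, this forces $u_1\le\kappa(Y-\sigma)_+$. Therefore $3u_t\le\eps^t(Y-\sigma)_+$, and \eqref{eq:excess} gives the error bound. Finally, each label selected in the first round lies between two inlier labels, so $Y\le\norm{p}+\sigma$.
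\end{proof}

It remains to check that a random sample set is good.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that every cell has probability at least $\beta$ under $\chi$. Fix a cell, of probability $b\ge\beta$. Let $Z_i$ be $1$ if sample $i$ is an outlier in this cell, $-1$ if it is an inlier in this cell, and $0$ otherwise. For $\lambda=2(1-\rho)>1$,
\[
\mathbb{E}\,\lambda^{Z_i}\le1-b+b\Bigl(\rho\lambda+\frac{1-\rho}{\lambda}\Bigr)=1-\frac{b(1-2\rho)^2}{2}.
\]
By independence, $\Pr[\sum_iZ_i\ge0]\le\prod_i\mathbb{E}\,\lambda^{Z_i}\le\exp(-M\beta(1-2\rho)^2/2)$. A union bound over the cells shows that the sample set is good with probability at least $1-\delta$ when
\begin{equation}\label{eq:M}
M=\left\lceil\frac{2\ln(m^n/\delta)}{\beta(1-2\rho)^2}\right\rceil .
\end{equation}
For the Chebyshev distribution we may take $\beta=m^{-n}$, by definition. For the uniform distribution we may take $\beta=m^{-2n}$, because each side of a cell has length
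\begin{equation}\label{eq:side}
\cos\frac{\pi(j-1)}{m}-\cos\frac{\pi j}{m}=2\sin\frac{\pi}{2m}\sin\frac{\pi(2j-1)}{2m}\ge2\sin^2\frac{\pi}{2m}\ge\frac{2}{m^2}
\end{equation}
for some $j\in[m]$. Since $m=O(nd/\eps)$ and $\delta\le\eps$, \eqref{eq:M} gives the stated sample sizes.

Each fit is a linear program with $(d+1)^n+1$ variables and $2m^n\le M$ constraints. Running Algorithm~\ref{alg:main} for $T=M$ rounds gives error at most $(2+\eps)\sigma$, by Theorem~\ref{thm:good}(a). If $\eta>0$, part (b) lets us stop earlier, as soon as $\eps^t(Y-\sigma)\le\eta$, or as soon as $\eps^tY\le\eta$ if $\sigma$ is unknown. The bounds on $T$ follow from $Y\le\norm{p}+\sigma$.
\end{proof}

\section{Finite precision inputs}\label{sec:precision}

Every linear program in Algorithm~\ref{alg:main} is built from the original samples. One round affects the next only through a choice of indices, so bit lengths do not accumulate.

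Suppose now that the coordinates of each $\bfx_i$ are rounded to multiples of $2^{-N}$, and that the labels are such multiples as well. We take the inlier condition $|y_i-p(\bfx_i)|\le\sigma$ to refer to the recorded pair. If the labels are rounded after the noise is added, replace $\sigma$ by $\sigma+2^{-N}$, which is at most $2\sigma$ when $\sigma\ge2^{-N}$.

\begin{cor}\label{cor:bits}
If $\eps\ge60nd\,2^{-N/2}$, then Theorem~\ref{thm:general} with $\eta=0$ holds for the rounded samples. The number of bit operations is polynomial in the length of the input.
\end{cor}

\begin{proof}
Theorem~\ref{thm:good} applies to the recorded pairs, so for the error bound we only need a value of $\beta$. Following \cite[\S4]{ABBGK}, refine the partition by replacing $m$ with $3m$, and consider the central one of the $3^n$ subcells of each cell. Since $m\le26nd/\eps$, the hypothesis gives $2^{-N}<2/(3m)^2$. By \eqref{eq:side}, rounding cannot move a point of the central subcell out of the cell. So \eqref{eq:M} applies with $\beta=(3m)^{-n}$ or $\beta=(3m)^{-2n}$, which changes $M$ by a factor $O_n(1)$.

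The breakpoints $\cos(\pi j/m)$, $0<j<m$, are the roots of an integer polynomial, the derivative of the $m$th Chebyshev polynomial. Sturm sequences therefore locate each sample in its cell in polynomial time. Each of the $M$ linear programs has as its entries labels and monomials evaluated at input points. It can thus be solved in polynomial time, with an optimum whose length is polynomial in that of the input \cite[Chapters 10 and 13]{Schrijver}.
\end{proof}

\end{document}
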